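\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\hl}{\mathbin{\triangleright}}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title[Fractional Keller-Segel: a short proof]{A short proof of global existence for a fractional doubly parabolic Keller-Segel system on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burczak and Granero-Belinch\'on proved that a one-dimensional doubly parabolic Keller-Segel system with fractional diffusions has global weak and strong solutions for data of any size, provided the order of the cell diffusion exceeds one. We give an elementary proof of this theorem. Both kinds of solutions come from one linear inequality for a sequence built from the Fourier coefficients of the cell density. No energy estimates or induction on regularity are needed. The argument also removes a restriction on the diffusion of the chemical, bounds the density uniformly in time and, when a logistic term is present, gives an absorbing set and an attractor.
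\end{abstract}

\maketitle

\section{Introduction}

We consider the chemotaxis system
\begin{align}
\pat u & = -\mu\Lambda^\alpha u+\pax(u\Lambda^{\beta-1} H v) +ru(1-u),\label{equ}\\
\pat v & = -\nu\Lambda^\beta v-\lambda v+u\label{eqv}
\end{align}
on $\TT=\RR/2\pi\ZZ$, with initial data $u_0,v_0\geq0$. Here $\Lambda=\sqrt{-\Delta}$ and $H$ is the Hilbert transform. Our standing assumptions are
\begin{equation}\label{par}
1<\alpha\leq2,\qquad 0<\beta\leq 2,\qquad \mu,\nu>0,\qquad \lambda,r\geq0.
\end{equation}
The main result of Burczak \& Granero-Belinch\'on \cite[Theorem 4]{BG} says that, for $\beta\geq\alpha/2$, data of any size give rise to a global weak solution, and regular data to a unique global strong solution. Our purpose is to prove this theorem in a simpler way.

\subsection{Motivation}
For $\alpha=\beta=2$, \eqref{equ}-\eqref{eqv} is the model of Keller \& Segel \cite{KS} with logistic growth: cells of density $u$ are attracted by a chemical of density $v$, which they secrete. Fractional diffusion accounts for long jumps of the cells.

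The mass of $u$ stays bounded, and it dominates every Fourier coefficient of $u$. The chemotactic term costs one derivative, while diffusion returns $\alpha>1$ of them. This suggests that the mass should control any Sobolev norm of $u$ directly, with no intermediate norms. We show that it does.

\subsection{Plan of the paper and overview of the proof}
Section \ref{Sprior} reviews earlier work, Section \ref{Sprel} fixes notation and Section \ref{Sres} states the results. Local solutions are constructed in Section \ref{Sloc}, by a contraction.

The main theorem is proved in Section \ref{Sglob}. There we take the norm in time of each Fourier coefficient separately,
\[
U(k)=\|\hat u(k,\cdot)\|_{L^p(0,T)}.
\]
In every quadratic interaction we bound the factor of lower frequency by the mass, and the other one by $U$. The result is a \emph{linear} inequality for the sequence $U$, in which time no longer appears and whose right-hand side is of lower order. It gives
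\begin{itemize}
\item the strong solutions, for $p=\infty$,
\item the weak solutions, for $p=2$.
\end{itemize}

Section \ref{Sabs}, which is not needed for the main theorem, applies the same inequality to the large-time dynamics. Two short lemmas, on a scalar linear ODE and on convolutions of sequences, are proved in the Appendix.

\subsection{Novelties}
The proof in \cite{BG} consists of a local theory based on $H^3$ energy estimates and mollifiers, a continuation criterion, and three successive \emph{a priori} estimates, in $L^2$, $H^{\alpha/2}$ and $H^\alpha$. The latter use the Kato-Ponce, Gagliardo-Nirenberg and Gronwall inequalities. Here the continuation criterion and all three estimates are replaced by the single inequality \eqref{key}, whose proof needs only the inequalities of Cauchy-Schwarz and Young. No result of \cite{BG} is used.

The conclusion is also somewhat stronger. The hypothesis $\beta\geq\alpha/2$ is dropped, and the bound on $u$ for strong solutions is uniform in time and polynomial in the data, even when $r=\lambda=0$. We do not revisit the results of \cite{BG} on the case $\alpha=1$, on analyticity or on the number of peaks.

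\section{Some prior results}\label{Sprior}

\subsection{Classical diffusion}
For $\alpha=\beta=2$, global existence in one dimension is due to Osaki \& Yagi \cite{OY}, who also constructed an attractor. Hillen \& Potapov \cite{HP} gave another proof, by heat semigroup estimates.

\subsection{Fractional diffusion}
For the one-dimensional parabolic-elliptic system, Escudero \cite{E} proved boundedness when $\alpha>1$, Bournaveas \& Calvez \cite{BC} proved that blowup can occur when $\alpha<1$, and Burczak \& Granero-Belinch\'on \cite{BGcrit} proved global regularity on the circle when $\alpha=1$.

For doubly parabolic fractional systems in the whole space, see Biler \& Wu \cite{BW}, Wu \& Zheng \cite{WZ} and, more recently, Bronzi \& de Andrade \cite{BA} and de Andrade \& Planas \cite{AP}. The global results in these papers require small data. We know of no proof of the large data theorem for \eqref{equ}-\eqref{eqv} other than the one in \cite{BG}.

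\subsection{Estimates of single Fourier modes}
Several ideas below come from earlier work. The observation that the mass of $u$ bounds the Fourier coefficients of $v$, through Duhamel's formula, is in \cite{BG}, where it feeds the $L^2$ energy estimate. Controlling low modes by an \emph{a priori} bound and high modes by dissipation is the idea of the elementary proof of Mattingly \& Sinai \cite{MS} for the two-dimensional Navier-Stokes equations, which is the closest in spirit to ours. Taking the norm in time before summing over frequencies goes back to Chemin \& Lerner \cite{CL}, and ordering the two frequencies in a product is the simplest form of Bony's decomposition \cite{Bo}. Norms on the Fourier side were used for doubly parabolic chemotaxis, under conditions on the size of the data, in \cite{WZ}, \cite[Theorem 3]{BG} and by Biler, Boritchev \& Brandolese \cite{BBB}. The proof of positivity is the usual one, see C\'ordoba \& C\'ordoba \cite{CC} and \cite{BG}.

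\section{Preliminaries}\label{Sprel}

\subsection{Operators and functional spaces}
Let $\hat w(k)=\frac1{2\pi}\int_\TT we^{-ikx}dx$. The operator $\Lambda^\gamma$ has symbol $|k|^\gamma$. We abbreviate $B=\Lambda^{\beta-1}H$; its symbol is $-i\,\mathrm{sgn}(k)|k|^{\beta-1}$ for $k\neq0$ and vanishes at $k=0$. Thus $\pax B=\Lambda^\beta$. For a sequence $f$ on $\ZZ$ and a distribution $w$ on $\TT$, set
\[
\langle k\rangle=1+|k|,\qquad \|f\|_\sigma^2=\sum_{k}\langle k\rangle^{2\sigma}|f(k)|^2,\qquad \|w\|_{H^\sigma}=\|\hat w\|_\sigma .
\]
Given $T<\infty$ and $p\in\{2,\infty\}$, let $X^\sigma_p$ be the Banach space of real $w(x,t)$ with finite norm
\[
\|w\|_{X^\sigma_p}=\Big(\sum_k\langle k\rangle^{2\sigma}\|\hat w(k)\|_{L^p(0,T)}^2\Big)^{1/2}.
\]
For $p=\infty$ we require each $\hat w(k)$ to be continuous on $[0,T]$. By Fubini's theorem and dominated convergence, respectively,
\begin{equation}\label{emb}
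X^\sigma_2=L^2([0,T],H^\sigma),\qquad X^\sigma_\infty\subset C([0,T],H^\sigma).
\end{equation}

\subsection{Notation}
We write
\[
\mathcal H^s=H^s\times H^{s+\beta/2},\qquad Y^s=X_\infty^s\times X_\infty^{s+\beta/2},\qquad M=\max\{1,\hat u_0(0)\}.
\]
Constants $C$ depend only on the parameters \eqref{par} and on the Sobolev indices. Constants $C_T$ may also depend on $T$.

\subsection{A notion of solution}
\begin{defi}\label{def}
A real pair $(u,v)\in L^2([0,T],L^2\times H^{\beta-1})$ is a (weak) solution with data $(u_0,v_0)$ if, for each $\phi\in C_c^\infty(\TT\times[0,T))$,
\begin{align*}
\int_0^T\!\!\int_\TT \big[u(\pat\phi-\mu\Lambda^\alpha\phi)-u\,Bv\,\pax\phi+ru(1-u)\phi\big]+\int_\TT u_0\phi(\cdot,0)&=0,\\
\int_0^T\!\!\int_\TT \big[v(\pat\phi-\nu\Lambda^\beta\phi-\lambda\phi)+u\phi\big]+\int_\TT v_0\phi(\cdot,0)&=0.
\end{align*}
It is global if this holds for all $T<\infty$.
\end{defi}
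In Sobolev spaces of negative order, the integrals are duality pairings. Expanding $\phi$ in a Fourier series, we see that these identities are equivalent to the ODEs
\begin{equation}\label{modes}
\pat\hat u(k)+a_k\hat u(k)=\hat F(k),\qquad \pat\hat v(k)+b_k\hat v(k)=\hat u(k),\qquad k\in\ZZ,
\end{equation}
with initial values $\hat u_0(k),\hat v_0(k)$, where
\[
a_k=1+\mu|k|^\alpha,\qquad b_k=\lambda+\nu|k|^\beta,\qquad F=\pax(uBv)+(1+r)u-ru^2 .
\]
We have added $u$ to both sides of \eqref{equ}, so that $1/a_k\leq C\langle k\rangle^{-\alpha}$ for all $k$.

\section{Statement of results}\label{Sres}
In all statements the parameters satisfy \eqref{par} and the data are nonnegative.

\subsection{Local-in-time existence}
\begin{teo}\label{local}
Let $s\geq3$ and $\|(u_0,v_0)\|_{\mathcal H^s}\leq R$. For some $T=T(R)>0$ there is a solution $(u,v)\in Y^s$, which is a Lipschitz function of the data. Moreover, for any $T$, a solution in $C([0,T],\mathcal H^s)$ is unique in that class, is nonnegative, and satisfies
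\begin{equation}\label{mass}
|\hat u(k,t)|\leq M\qquad \forall\, k\in\ZZ,\ 0\leq t\leq T.
\end{equation}
\end{teo}

\subsection{Global-in-time solutions}
The main result is the following.
\begin{teo}\label{global}
\emph{(a)} If $(u_0,v_0)\in L^2\times H^{\beta-\alpha/2}$, there is a nonnegative global weak solution such that, for all $T<\infty$,
\begin{align*}
u&\in C([0,T],L^2)\cap L^2([0,T],H^{\alpha/2}),\\
v&\in C([0,T],H^{\beta-\alpha/2})\cap L^2([0,T],H^{3\beta/2-\alpha/2}).
\end{align*}
If also $v_0\in H^{\beta/2}$, then $v\in C([0,T],H^{\beta/2})$.

\emph{(b)} If $(u_0,v_0)\in H^s\times H^{s+\beta/2}$ for a real $s\geq3$, there is a unique solution
\[
(u,v)\in C([0,\infty),H^s\times H^{s+\beta/2}).
\]
For some $\kappa=\kappa(s,\alpha)$ it satisfies
\begin{equation}\label{unif}
\sup_{t\geq0}\|u(t)\|_{H^s}\leq C\|u_0\|_{H^s}+C\big(M+\|v_0\|_{H^{s+\beta/2}}\big)^\kappa .
\end{equation}
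\end{teo}
Theorem 4 of \cite{BG} follows on taking $\beta\geq\alpha/2$ and $s\in\alpha\NN$. Part (b) also contains the assertion on strong solutions in \cite[Theorem 5]{BG}.

\begin{remark}
The definition of a solution in \cite{BG} includes the condition $v\in L^\infty([0,T],H^{\beta/2})$. It can hold only if $v_0\in H^{\beta/2}$, which is automatic when $\beta\geq\alpha$. Part (a) provides it for all such $v_0$.
\end{remark}

\subsection{Absorbing set and attractor}
Let $\mathcal H^s_+$ be the cone of nonnegative pairs in $\mathcal H^s$.
\begin{teo}\label{absorb}
Let $s\geq3$ and $r>0$. There is a number $S$, depending only on $s$ and the parameters, such that for each bounded $D\subset\mathcal H^s_+$ all solutions starting in $D$ satisfy
\[
\|u(t)\|_{H^s}\leq S\qquad\forall\,t\geq T^*(D).
\]
If also $\lambda>0$, the system has a compact, connected global attractor in $\mathcal H^s_+$.
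\end{teo}
The corresponding Theorems 6 and 8 of \cite{BG} assume $\beta\geq\alpha$ and $\beta\geq\alpha\geq8/7$, respectively. An attractor requires $\lambda>0$, since for $\lambda=0$ the pair $(u,v)=(1,t)$ is a solution.

\section{Proof of Theorem \ref{local}: Local existence}\label{Sloc}

\textbf{Part 1. (existence)}
In this part any $s\geq1$ is allowed. Let $T\leq1$. For $z=(u,v)\in Y^s$, let $\Phi(z)$ solve the linear equations \eqref{modes}, with the given data and with right-hand sides computed from $z$. By \eqref{alg} with $m=\tau=s$, the space $X^s_\infty$ is an algebra. Since $\beta-1\leq\beta/2$, the operator $B$ maps $X_\infty^{s+\beta/2}$ into $X_\infty^s$. Hence $F$ is the sum of a bounded linear and a bounded quadratic map from $Y^s$ to $X^{s-1}_\infty$, with bounds independent of $T$. Moreover,
\[
\min\{T,1/a_k\}\leq CT^{1-1/\alpha}\langle k\rangle^{-1},\qquad \min\{T,1/b_k\}\leq CT^{1/2}\langle k\rangle^{-\beta/2},
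\]
and $T^{1/2}\leq T^{1-1/\alpha}$. Therefore Lemma \ref{ode} with $p=q=\infty$ gives $\|\Phi(0)\|_{Y^s}\leq R$ and
\begin{equation}\label{contr}
\|\Phi(z)-\Phi(z')\|_{Y^s}\leq CT^{1-1/\alpha}\big(1+\|z\|_{Y^s}+\|z'\|_{Y^s}\big)\|z-z'\|_{Y^s}.
\end{equation}
For small $T=T(R)$, the map $\Phi$ is a $\frac12$-contraction of the closed ball of radius $2R$ into itself. Its fixed point is a solution. It is a Lipschitz function of the data, because $\Phi$ is.

\textbf{Part 2. (uniqueness)}
For $s\geq3$, a solution in $C([0,T],\mathcal H^s)$ satisfies $|\hat u(k,t)|+\langle k\rangle^{\beta/2}|\hat v(k,t)|=O(\langle k\rangle^{-3})$ uniformly in $t$, so it belongs to $Y^1$. By \eqref{contr} with $s=1$, two such solutions agree on an interval whose length depends only on their $Y^1$ norms over $[0,T]$. Finitely many repetitions cover $[0,T]$.

\textbf{Part 3. (sign and mass)}
A solution in $C([0,T],\mathcal H^3)$ is $C^2$ in $x$ and, by the equations, $C^1$ in $t$. For $w\in H^3$ and $0<\gamma\leq2$, we have $\Lambda^\gamma w\leq0$ at a global minimum of $w$. This is clear for $\gamma=2$. For $\gamma<2$ it follows from the formula
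\[
\Lambda^\gamma w(x)=c_\gamma\int_\RR\frac{2w(x)-w(x+y)-w(x-y)}{|y|^{1+\gamma}}\,dy,\qquad c_\gamma>0,
\]
which one checks on $e^{ikx}$ by scaling $y$.

Let $V=\Lambda^\beta v+r(1-u)$ and $L>\sup V$. The function $w=e^{-Lt}u$ solves
\[
\pat w=-\mu\Lambda^\alpha w+Bv\,\pax w+(V-L)w .
\]
A negative minimum of $w$ over $\TT\times[0,T]$ would occur at a positive time. There the left side would be nonpositive and the right side positive. Hence $u\geq0$. The same argument for $e^{-t}v$, whose source $e^{-t}u$ is nonnegative, gives $v\geq0$.

Finally, integrating \eqref{equ} and using the Cauchy-Schwarz inequality, we find that $y(t)=\hat u(0,t)$ satisfies
\begin{equation}\label{logistic}
y'\leq ry(1-y).
\end{equation}
Thus $y\leq M$. Since $u\geq0$, we have $|\hat u(k,t)|\leq y(t)$, and \eqref{mass} follows. \qed

\section{Proof of Theorem \ref{global}: Global existence}\label{Sglob}

In Steps 1 and 2, $(u,v)\in Y^s$, $s\geq3$, is a solution on an arbitrary interval $[0,T]$. We treat simultaneously the two cases
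\[
(p,\sigma)=(\infty,s)\qquad\text{and}\qquad(p,\sigma)=(2,\alpha/2).
\]
All $L^p$ norms are taken over $(0,T)$. Put
\[
U(k)=\|\hat u(k)\|_{L^p},\qquad A=M+\|v_0\|_{H^{\sigma+\beta-\alpha}},\qquad m=\sigma+1-\alpha\geq0 .
\]
Both $\|U\|_\sigma$ and $A$ are finite, since $\sigma\leq s$ and $\beta-\alpha<\beta/2$. Because $\alpha>1$, the exponent $\tau=\sigma-(\alpha-1)/4$ satisfies
\begin{equation}\label{tau}
\max\{m,1/2\}<\tau<\sigma .
\end{equation}

\textbf{Step 1. (a linear bound for the nonlinearity)}
We claim that
\begin{equation}\label{key}
\|F\|_{X_p^{\sigma-\alpha}}\leq CA\,\|U\|_\tau .
\end{equation}
Note that $\sigma-\alpha=m-1$. Using \eqref{modes}, write $Bv=g+h$, where
\[
\hat g(l,t)=e^{-b_lt}\widehat{Bv_0}(l),\qquad \hat h(l,t)=\int_0^te^{-b_l(t-t')}\widehat{Bu}(l,t')\,dt' .
\]
Accordingly, $F=\pax(ug)+G$ with $G=\pax(uh)+(1+r)u-ru^2$.

\emph{The term $ug$.} We have $|\hat g(l,t)|\leq W(l):=|\widehat{Bv_0}(l)|$. Hence, by \eqref{alg},
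\begin{equation}\label{ug}
\|ug\|_{X^m_p}\leq\|U*W\|_m\leq C\|U\|_\tau\|W\|_m\leq C\|v_0\|_{H^{\sigma+\beta-\alpha}}\|U\|_\tau .
\end{equation}

\emph{The term $uh$.} We have $\hat h(0,t)=0$, and $|l|^{\beta-1}/b_l\leq1/(\nu|l|)$ for $l\neq0$. So Lemma \ref{ode} and \eqref{mass} give
\begin{equation}\label{h}
\|\hat h(l)\|_{L^p}\leq\frac{CU(l)}{\langle l\rangle},\qquad \|\hat h(l)\|_{L^\infty}\leq\frac{CM}{\langle l\rangle}.
\end{equation}
Let $|l|\leq|j|$. Placing the factor of frequency $l$ in $L^\infty$, we obtain
\[
\|\hat u(j)\hat h(l)\|_{L^p}+\|\hat h(j)\hat u(l)\|_{L^p}\leq U(j)\frac{CM}{\langle l\rangle}+\frac{CU(j)}{\langle j\rangle}M\leq CM\frac{U(j)}{\langle l\rangle}.
\]
We sum over $j+l=k$ and apply \eqref{highlow} to the sequences $U$ and $\langle\cdot\rangle^{-1}$. Since $\tau>m$,
\[
\|uh\|_{X^m_p}\leq CM\|U\|_\tau\sum_l\langle l\rangle^{m-\tau-1}\leq CM\|U\|_\tau .
\]

\emph{The term $u^2$.} If $j+l=k$ and $|l|\leq|j|$, then $|j|\geq|k|/2$. By \eqref{mass}, the Cauchy-Schwarz inequality and $\tau>1/2$,
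\[
\|\widehat{u^2}(k)\|_{L^p}\leq2M\sum_{|j|\geq|k|/2}U(j)\leq CM\langle k\rangle^{1/2-\tau}\|U\|_\tau .
\]
Using $\tau>m$ again, we get
\[
\|u^2\|_{X_p^{m-1}}\leq CM\|U\|_\tau\Big(\sum_k\langle k\rangle^{2(m-\tau)-1}\Big)^{1/2}\leq CM\|U\|_\tau .
\]

Since also $\|u\|_{X^{m-1}_p}\leq\|U\|_\tau$ and $M\geq1$, we have shown that
\begin{equation}\label{G}
\|G\|_{X_p^{\sigma-\alpha}}\leq CM\|U\|_\tau .
\end{equation}
Together with \eqref{ug}, this proves \eqref{key}.

\textbf{Step 2. (the \emph{a priori} estimate)}
Lemma \ref{ode} with $q=p$ gives
\[
U(k)\leq C\langle k\rangle^{-\alpha/p}|\hat u_0(k)|+C\langle k\rangle^{-\alpha}\|\hat F(k)\|_{L^p}.
\]
Hence, by \eqref{key}, there is a constant $C_0\geq1$ such that
\[
\|U\|_\sigma\leq C_0\|u_0\|_{H^{\sigma-\alpha/p}}+C_0A\|U\|_\tau .
\]
Separating the modes with $\langle k\rangle>K$ from the others, we have for each $K\geq1$
\begin{equation}\label{split}
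\|U\|_\tau\leq K^{\tau-\sigma}\|U\|_\sigma+2K^{\tau+1/2}\sup_kU(k).
\end{equation}
By \eqref{mass}, $U(k)\leq MT^{1/p}$. We choose $K^{\sigma-\tau}=2C_0A$ and absorb $\frac12\|U\|_\sigma$ on the left. This yields
\begin{equation}\label{apriori}
\|u\|_{X^\sigma_p}=\|U\|_\sigma\leq C\|u_0\|_{H^{\sigma-\alpha/p}}+CA^\kappa T^{1/p},\qquad \kappa=2+\frac{\tau+1/2}{\sigma-\tau}.
\end{equation}

The equation for $v$ is linear, and $\min\{T,1/b_k\}\leq C_T\langle k\rangle^{-\beta}$. So Lemma \ref{ode}, with the source in $L^2$ and $q\in\{\infty,2\}$, gives for every $\gamma\in\RR$
\begin{equation}\label{vbound}
\|v\|_{X^\gamma_\infty}+\|v\|_{X_2^{\gamma+\beta/2}}\leq C_T\big(\|v_0\|_{H^\gamma}+\|u\|_{X_2^{\gamma-\beta/2}}\big).
\end{equation}

\textbf{Step 3. (strong solutions)}
Applying Theorem \ref{local} repeatedly, we obtain a unique solution on a maximal interval $[0,T_{max})$, which belongs to $Y^s$ for each $T<T_{max}$. For $(p,\sigma)=(\infty,s)$, the right side of \eqref{apriori} does not depend on $T$. This proves \eqref{unif} on $[0,T_{max})$. If $T_{max}$ were finite, \eqref{vbound} with $\gamma=s+\beta/2$ would bound $\|v(t)\|_{H^{s+\beta/2}}$ on that interval too. The time of existence in Theorem \ref{local} depends only on these norms, so the solution would extend beyond $T_{max}$. Thus $T_{max}=\infty$, and (b) is proved.

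\textbf{Step 4. (weak solutions)}
Let $(u_0,v_0)\in L^2\times H^{\beta-\alpha/2}$, and let $(u^n_0,v^n_0)$ be its Fej\'er means. These are smooth and nonnegative, have the same $M$, and converge to the data without increasing any Sobolev norm. Let $(u^n,v^n)$ be the global solutions given by Step 3, and $F^n$ their nonlinearities. The following bounds hold for each $T$, uniformly in $n$.

By \eqref{apriori} and \eqref{key} with $(p,\sigma)=(2,\alpha/2)$, $u^n$ is bounded in $X_2^{\alpha/2}$ and $F^n$ in $X_2^{-\alpha/2}$. Lemma \ref{ode} with $(p,q)=(2,\infty)$ then bounds $u^n$ in $X^0_\infty$. Next, we apply \eqref{vbound} with $\gamma=\beta-\alpha/2$, for which $\gamma-\beta/2\leq\alpha/2$. Altogether, $(u^n,v^n)$ is bounded in
\begin{equation}\label{class}
\big(X^0_\infty\cap X_2^{\alpha/2}\big)\times\big(X_\infty^{\beta-\alpha/2}\cap X_2^{3\beta/2-\alpha/2}\big).
\end{equation}
If $v_0\in H^{\beta/2}$, the choice $\gamma=\beta/2$ bounds $v^n$ in $X_\infty^{\beta/2}$ as well.

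By \eqref{modes}, each fixed Fourier coefficient of $u^n$ and $v^n$ is bounded in $H^1(0,T)$. The Arzel\`a-Ascoli theorem and a diagonal argument give a subsequence along which every coefficient converges, locally uniformly on $[0,\infty)$. By Fatou's lemma, the limit $(u,v)$ obeys the same bounds. In view of \eqref{emb}, it has the regularity stated in (a).

Since $\alpha/2>0$ and $3\beta/2-\alpha/2>\beta-1$, the bounds in \eqref{class} make the high-frequency tails uniformly small in $X_2^0\times X_2^{\beta-1}$. Hence $(u^n,v^n)\to(u,v)$ strongly in that space. In particular $u,v\geq0$, and
\[
u^nBv^n\to uBv,\qquad (u^n)^2\to u^2\qquad\text{in }L^1(\TT\times(0,T)).
\]
The identities of Definition \ref{def} therefore hold for $(u,v)$, and (a) is proved. \qed

\section{Proof of Theorem \ref{absorb}: Absorbing set and attractor}\label{Sabs}

\textbf{Part 1. (absorbing set)}
By \eqref{logistic}, $\hat u(0,t)\leq(1-e^{-rt})^{-1}\leq2$ for $t\geq1/r$. The image of $D$ at time $1/r$ is bounded, by \eqref{unif} and \eqref{vbound}. So we may assume that $M\leq2$ on $D$. Let $U_\infty(k)=\sup_{t\geq0}|\hat u(k,t)|$. By \eqref{apriori}, $\|U_\infty\|_s$ is bounded on $D$.

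We repeat the \emph{a priori} estimate with a time norm that discounts the data. Fix $c>0$ with $2c\leq\min\{1,\nu\}$, and with $2c\leq\lambda$ if $\lambda>0$. For $R\geq1$ put
\[
\|y\|_*=\sup_{t\geq0}\frac{|y(t)|}{1+Re^{-ct}},\qquad U(k)=\|\hat u(k)\|_*\leq U_\infty(k)\leq 2 .
\]
If $y'+ay=f$ and $a\geq2c$, Duhamel's formula gives
\begin{equation}\label{star}
\|y\|_*\leq R^{-1}|y(0)|+2a^{-1}\|f\|_* .
\end{equation}
Thus \eqref{h} holds with $\|\cdot\|_*$ in place of the $L^p$ norm. Since $\|yz\|_*\leq\|y\|_*\sup|z|$, so does its consequence \eqref{G}, with a constant independent of $R$. For the remaining term, $|\hat g(l,t)|\leq e^{-ct}W(l)$ implies $\|\widehat{ug}(k)\|_*\leq R^{-1}(U_\infty*W)(k)$. Therefore \eqref{star} and \eqref{alg} yield
\[
\|U\|_s\leq CR^{-1}\big(\|u_0\|_{H^s}+\|U_\infty\|_s\|v_0\|_{H^{s+\beta/2}}\big)+C\|U\|_\tau .
\]
Choose $R=R(D)$ so that, on $D$, the first term on the right is at most $1$ and $\|v_0\|_{H^{s+\beta/2}}\leq R$. Then \eqref{split} gives $\|U\|_s\leq C$, with $C$ independent of $D$. For $t\geq c^{-1}\log R$ we conclude that $\|u(t)\|_{H^s}\leq2\|U\|_s\leq2C=:S$.

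\textbf{Part 2. (attractor)}
Let $\lambda>0$, so that $1/b_k\leq C\langle k\rangle^{-\beta}$. Applying \eqref{star} to $\hat v(k)$, we get $\|v(t)\|_{H^{s+\beta/2}}\leq C$ for the same times. Hence the intersection $\mathcal B$ of $\mathcal H^s_+$ with a fixed ball absorbs all bounded sets.

The solutions starting in $D$ are bounded in $Y^s$ uniformly in $T$, by \eqref{apriori} and Lemma \ref{ode}. As in Section \ref{Sloc}, $F$ is then bounded in $X^{s-1}_\infty$. For $t\geq1$,
\[
|\hat u(k,t)|\leq e^{-a_k}|\hat u_0(k)|+\frac{\sup|\hat F(k)|}{a_k},\qquad |\hat v(k,t)|\leq e^{-b_k}|\hat v_0(k)|+\frac{U_\infty(k)}{b_k}.
\]
So after time $1$ these solutions stay in a bounded subset of $H^{s+\alpha-1}\times H^{s+\beta}$, which is relatively compact in $\mathcal H^s$.

By Theorem \ref{local}, the solution semigroup $\mathcal S(t)$ on $\mathcal H^s_+$ is jointly continuous in time and data. We now use the standard criterion \cite[Chapter I, Theorem 1.1]{T}: if a continuous semigroup on a complete metric space has a bounded absorbing set $\mathcal B$, and the orbit of every bounded set is relatively compact from some time on, then
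\[
\mathcal A=\bigcap_{n\geq1}\overline{\bigcup_{t\geq n}\mathcal S(t)\mathcal B}
\]
is compact and invariant, attracts all bounded sets, and contains every bounded invariant set. Our $\mathcal B$ is convex, so $\mathcal A$ is a decreasing intersection of compact connected sets. Hence it is connected. \qed

\appendix
\section{Auxiliary Lemmas}

\begin{lem}\label{ode}
Let $y'+ay=f$ on $(0,T)$, with $a\geq0$, and let $\theta=\min\{T,1/a\}$. For $1\leq p\leq q\leq\infty$,
\[
\|y\|_{L^q(0,T)}\leq\theta^{1/q}|y(0)|+\theta^{1+1/q-1/p}\|f\|_{L^p(0,T)} .
\]
\end{lem}
\begin{proof}
We have $y(t)=e^{-at}y(0)+\int_0^te^{-a(t-t')}f(t')\,dt'$, and $\|e^{-at}\|_{L^\rho(0,T)}\leq\theta^{1/\rho}$ for $1\leq\rho\leq\infty$. Apply Young's convolution inequality with $1/\rho=1+1/q-1/p$.
\end{proof}

For nonnegative sequences $f,g$, we denote by
\[
(f\hl g)(k)=\sum_{j+l=k,\ |l|\leq|j|}f(j)g(l)
\]
the part of the convolution $f*g$ in which $f$ carries the higher frequency.

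\begin{lem}\label{conv}
If $0\leq m\leq\tau$, then
\begin{equation}\label{highlow}
\|f\hl g\|_m\leq2^m\|f\|_\tau\sum_l\langle l\rangle^{m-\tau}g(l).
\end{equation}
If also $\tau>1/2$, then
\begin{equation}\label{alg}
\|f*g\|_m\leq C\|f\|_\tau\|g\|_m .
\end{equation}
\end{lem}
\begin{proof}
If $j+l=k$ and $|l|\leq|j|$, then $\langle k\rangle^m\leq2^m\langle j\rangle^m\leq2^m\langle j\rangle^\tau\langle l\rangle^{m-\tau}$. So \eqref{highlow} follows from Young's inequality for $\ell^2*\ell^1$. Next, $f*g\leq f\hl g+g\hl f$. We apply \eqref{highlow} to both terms, with $m$ in place of $\tau$ in the second:
\[
\|f*g\|_m\leq2^m\|f\|_\tau\sum_l\langle l\rangle^{m-\tau}g(l)+2^m\|g\|_m\sum_lf(l).
\]
Since $\sum_l\langle l\rangle^{-2\tau}<\infty$, the Cauchy-Schwarz inequality gives \eqref{alg}.
\end{proof}

\end{document}
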